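# Monotonicity of the multiplicative algorithm for Kiefer's criteria reduces to a trace inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

The multiplicative algorithm computes an optimal experimental design by multiplying each weight by the $\lambda$th power of the corresponding derivative of the criterion. Silvey, Titterington and Torsney (1978) conjectured that it is monotone for Kiefer's criterion $\Phi_p$ whenever $\lambda\le 1/(1-p)$. Yu (2010) proved this for $-1\le p\le 0$ and left the case $p<-1$ open.

We prove the conjecture and determine the exact range of monotonicity for every $p<1$. When the full parameter is estimated, the algorithm is monotone on all instances if and only if $\lambda$ is at most $-1/p$ for $p\le-1$, at most $1$ for $-1\le p\le0$, and at most $1/(1-p)$ for $0\le p<1$. We also find the exact range for parameter subsystems. The proof combines the Elfving-type argument used by Sagnol for multiresponse experiments with the Lieb–Thirring inequality.

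The same argument applies to model robust criteria and to general updating rules, and gives a sharp bound for the rounding of designs. We also derive convergence in the new range of exponents, and show that a rate independent of the observation matrices holds exactly when $p\ge0$.

## 1. Introduction

An optimal design divides the experimental effort among the available experiments so that an unknown parameter is estimated as accurately as possible. Accuracy is usually measured by one of the criteria $\Phi_p$ of Kiefer [11]. This family contains $D$-optimality ($p=0$) and $A$-optimality ($p=-1$), and tends to $E$-optimality as $p\to-\infty$. The general theory is presented by Pukelsheim [17].

One of the oldest methods for computing these designs is the multiplicative algorithm [20, 22]. It replaces the vector of weights $w$ by

$$
T_\lambda(w)_i=\frac{w_i\,g_i(w)^\lambda}{\sum_j w_j\,g_j(w)^\lambda},\qquad g_i=\frac{\partial\log\Phi_p}{\partial w_i},\tag{1}
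$$

where $\lambda>0$ is fixed. There is no line search, so one needs to know for which $\lambda$ a step can never make the design worse.

Monotonicity was proved for $p=0$, $\lambda=1$ by Titterington [22] and Pázman [16], and for $p=-1$, $\lambda=1/2$ by Fellman [10] and Torsney [23]. These are two cases of a conjecture of Silvey, Titterington and Torsney [20], which we quote in the form recorded by Yu [24, Section 5]:

> The algorithm (1) is monotone for $\Phi_p$ if $0<\lambda\le1/(1-p)$.

Yu proved monotonicity for all $\lambda\le1$ when the loss is a concave function of the covariance matrix. This hypothesis fails for $p<-1$. He also showed that $\lambda=1$ is not monotone for $p=-2$, and Lu and Pong [15] reported that the algorithm appears not to converge for $p<-1$. To our knowledge, the conjecture has not been proved for any $p<-1$.

In this paper we prove it in a stronger form, see Theorem 3.4. For the full parameter, the algorithm is monotone on every instance if and only if $\lambda\le\lambda^*(p)$, where

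$$
\lambda^*(p)=\begin{cases}-1/p&\text{if } p\le-1,\\ 1&\text{if }-1\le p\le0,\\ 1/(1-p)&\text{if }0\le p<1.\end{cases}\tag{2}
$$

For every $p<0$, this range is strictly larger than the conjectured one.

Our starting point is the idea by which Sagnol [19] extended Elfving's theorem [9] to multiresponse experiments and obtained a second-order cone program. Instead of working with the information matrix, one keeps the coefficients of a linear unbiased estimator as variables, with one block for each experiment. The variance is then a sum in which each term involves a single weight. For $p<-1$, the loss is the trace of a power of such a sum, and the weights are no longer separated. We show in Theorem 3.2 that the Lieb–Thirring inequality separates them again, with equality at the current design.

Section 4 gives two extensions, to a larger class of criteria and to the rounding of designs. Convergence is studied in Section 5, whose results are proved in the appendix.

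The closest earlier work is that of Yu [24]. His method of auxiliary variables already uses the Gauss–Markov step described above. The sufficiency of $\lambda\le1$ for $p\ge-1$ follows from his theorem, and we include the short argument for completeness. For diagonal information matrices, $0<p<1$ and $\lambda=1/(1-p)$, the iteration (1) is an algorithm of Arimoto [4]. Allen-Zhu, Lee and Orecchia [1] used an inequality of Lieb–Thirring type to analyse multiplicative updates for packing semidefinite programs.

## 2. Preliminary results

We write $\preceq$ for the Löwner ordering. Let $\pi$ be a probability vector, and let $x_i>0$ on its support. The power means

$$
\mu_\rho(x;\pi)=\Big(\sum_{i:\pi_i>0}\pi_ix_i^\rho\Big)^{1/\rho},\qquad \mu_0(x;\pi)=\prod_{i:\pi_i>0}x_i^{\pi_i},
$$

are continuous and nondecreasing in $\rho$.

There are $s$ experiments. Experiment $i$ yields an observation of $A_i\theta$ with identity covariance, where $\theta\in\mathbb R^m$ and $A_i$ is a nonzero $l\times m$ matrix. We set $M_i=A_i^TA_i$ and assume $\sum_iM_i\succ0$. The quantity of interest is $K^T\theta$, where $K$ is an $m\times r$ matrix of rank $r$. We call these data an *instance*.

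A *design* is a probability vector $w\in\mathbb R^s$, with information matrix $M(w)=\sum_iw_iM_i$. It is *feasible* if $\operatorname{Range}K\subset\operatorname{Range}M(w)$. In that case the best linear unbiased estimator of $K^T\theta$ has covariance matrix

$$
\Sigma(w)=K^TM(w)^-K\succ0 .
$$

For $p<1$, Kiefer's criterion, which is to be maximized, is

$$
\Phi_p(w)=\Big(\tfrac1r\operatorname{tr}\Sigma(w)^{-p}\Big)^{1/p},\qquad\Phi_0(w)=\det\Sigma(w)^{-1/r}.
$$

A weight which vanishes remains zero under (1). We may delete the corresponding experiments and restrict $\theta$ to the range of $M(w)$. It is therefore enough to study one step from a design $w>0$.

For such a design, write $M=M(w)$ and $\Sigma=\Sigma(w)$, and set

$$
H_i=w_iA_iM^{-1}K,\qquad Q_i=H_i^TH_i/w_i .
$$

The $H_i$ are the coefficients of the best estimator. They satisfy $\sum_iA_i^TH_i=K$ and $\sum_iQ_i=\Sigma$. Since $\partial\Sigma/\partial w_i=-Q_i/w_i$, we have

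$$
\pi_i:=w_ig_i(w)=\frac{\operatorname{tr}(\Sigma^{-p-1}Q_i)}{\operatorname{tr}\Sigma^{-p}}.\tag{3}
$$

Thus $\pi$ is a probability vector, and $\pi_i=0$ if and only if $H_i=0$. When $K=I$, we have $g_i=\operatorname{tr}(M^{p-1}M_i)/\operatorname{tr}M^p>0$.

The estimator with coefficients $H_i$ remains unbiased when the weights change. The Gauss–Markov theorem [17, Chapter 1] then gives the following bound.

**Theorem 2.1 (Gauss–Markov).** *Let $v$ be a design such that $v_i>0$ whenever $H_i\neq0$. Then $v$ is feasible, and*

$$
\Sigma(v)\preceq\sum_{i:H_i\ne0}\frac{H_i^TH_i}{v_i}=\sum_{i:H_i\neq0}\frac{w_i}{v_i}\,Q_i .
$$

When $r=1$, the right-hand side is a number. By the Cauchy–Schwarz inequality, its minimum over $v$ is $(\sum_i\|H_i\|)^2$, attained at $v_i\propto\|H_i\|$. Minimizing this sum of norms over all unbiased estimators is the second-order cone program of [19].

We will also use a classical trace inequality.

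**Theorem 2.2 (Lieb and Thirring [14], Araki [2]).** *If $X,Y\succeq0$ and $q\ge1$, then*

$$
\operatorname{tr}(X^{1/2}YX^{1/2})^q\le\operatorname{tr}(X^qY^q).
$$

*The reverse inequality holds for $0<q\le1$.*

Finally, we recall three standard facts [17, Chapters 6 and 7].

- For $t\le1$, the matrix mean $(\frac1r\operatorname{tr}X^t)^{1/t}$, read as $\det X^{1/r}$ at $t=0$, is concave, increasing and homogeneous of degree one on positive definite matrices.
- For $p<0$, the function $\operatorname{tr}X^p$ is strictly convex.
- A design $z$ with $M(z)\succ0$ is optimal if and only if $g_i(z)\le1$ for all $i$. Equality then holds on the support of $z$. This is the equivalence theorem.

## 3. Extension of Elfving's argument to Kiefer's criteria

We first show how to separate the coefficients in the trace of a power of a sum.

**Lemma 3.1.** *Let $P_1,\dots,P_s\succeq0$, with $P=\sum_iP_i\succ0$, and let $x_1,\dots,x_s\ge0$. For $q\ge1$,*

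$$
\operatorname{tr}\Big(\sum_ix_iP_i\Big)^q\le\sum_ix_i^q\operatorname{tr}(P^{q-1}P_i).
$$

*The reverse inequality holds for $0<q\le1$.*

*Proof.* Write $P_i=G_i^TG_i$, and stack the blocks $G_i$ vertically into a matrix $G$, so that $G^TG=P$. Let $X$ be the block diagonal matrix with blocks $x_iI$.

The matrix $\sum_ix_iP_i=G^TXG$ has the same nonzero eigenvalues as $X^{1/2}GG^TX^{1/2}$. The singular value decomposition of $G$ shows that $(GG^T)^q=GP^{q-1}G^T$. Hence

$$
\operatorname{tr}\big(X^q(GG^T)^q\big)=\sum_ix_i^q\operatorname{tr}(G_iP^{q-1}G_i^T)=\sum_ix_i^q\operatorname{tr}(P^{q-1}P_i).
$$

Both claims follow from Theorem 2.2 with $Y=GG^T$. ∎

**Theorem 3.2 (Elfving-type bound for $\Phi_p$).** *Let $w>0$ be a design, let $\pi$ be given by (3), and let $v$ be a design which is positive on the support of $\pi$. Then $v$ is feasible, and*

$$
\frac{\Phi_p(v)}{\Phi_p(w)}\ \ge\ \mu_\rho(v/w;\pi)\tag{4}
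$$

*holds with $\rho=\min(p,-1)$, where $v/w$ is the componentwise ratio. If $K=I$ and $0\le p<1$, then (4) holds with $\rho=p$.*

*Proof.* Set $x_i=w_i/v_i$ if $\pi_i>0$, and $x_i=0$ otherwise. By Theorem 2.1, $v$ is feasible and $\Sigma(v)\preceq\sum_ix_iQ_i$.

Assume first that $p=-q\le-1$. Eigenvalues are monotone for the Löwner ordering, so Lemma 3.1 and (3) give

$$
\operatorname{tr}\Sigma(v)^q\le\operatorname{tr}\Big(\sum_ix_iQ_i\Big)^q\le\sum_ix_i^q\operatorname{tr}(\Sigma^{q-1}Q_i)=\operatorname{tr}(\Sigma^q)\sum_i\pi_ix_i^q .
$$

Raising this to the power $-1/q$ yields (4) with $\rho=p$.

Assume next that $-1<p<1$. Then $1/\Phi_p=\psi(\Sigma)$, where $\psi$ is the matrix mean of order $-p<1$. Its gradient is $\nabla\psi(\Sigma)=\psi(\Sigma)\,\Sigma^{-p-1}/\operatorname{tr}\Sigma^{-p}$. By concavity and homogeneity,

$$
\psi(\Sigma(v))\le\operatorname{tr}\big(\nabla\psi(\Sigma)\,\Sigma(v)\big)\le\psi(\Sigma)\sum_i\pi_ix_i .
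$$

This is (4) with $\rho=-1$.

Finally, let $K=I$ and $0<p<1$. We apply the reverse inequality of Lemma 3.1 to $P_i=w_iM_i$, with coefficients $v_i/w_i$:

$$
\operatorname{tr}M(v)^p\ge\sum_i(v_i/w_i)^p\,w_i\operatorname{tr}(M^{p-1}M_i)=\operatorname{tr}(M^p)\sum_i\pi_i(v_i/w_i)^p .
$$

This is (4) with $\rho=p$. The case $p=0$ follows by letting $p\downarrow0$, since $v>0$ and both sides are continuous in $p$. ∎

**Remark 3.3.** The bound (4) explains the exponent in the conjecture. When $\rho=p$, its right-hand side is maximized over all designs at $v_i\propto w_ig_i^{1/(1-p)}$. For $p=-1$ this is $v_i\propto\|H_i\|_F$, which is Elfving's allocation.

We now state the main result. We call $\lambda$ *monotone* for a class of instances if, for every instance of the class and every design $w>0$, the design $T_\lambda(w)$ is feasible and $\Phi_p(T_\lambda(w))\ge\Phi_p(w)$.

**Theorem 3.4 (Exact range of monotonicity).** *Let $p<1$ and $\lambda>0$, and let $\lambda^*(p)$ be given by (2).*

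*(a) The exponent $\lambda$ is monotone for the instances with $K=I$ if and only if $\lambda\le\lambda^*(p)$.*

*(b) It is monotone for all instances if and only if $\lambda\le\min(1,\lambda^*(p))$.*

*Both conditions remain necessary for single-response experiments ($l=1$).*

*Proof.* We begin with sufficiency. Let $v=T_\lambda(w)$, which is positive on the support of $\pi$, and abbreviate $\mu_t=\mu_t(g(w);\pi)$. The denominator in (1) is

$$
N=\sum_iw_ig_i^\lambda=\mu_{\lambda-1}^{\lambda-1}.
$$

Since $v_i/w_i=g_i^\lambda/N$, the bound (4) becomes

$$
\frac{\Phi_p(v)}{\Phi_p(w)}\ge\mu_{\rho\lambda}^{\lambda}\;\mu_{\lambda-1}^{1-\lambda}.\tag{5}
$$

Moreover $\mu_{-1}=(\sum_{i:\pi_i>0}w_i)^{-1}\ge1$, and therefore $\mu_t\ge1$ for every $t\ge-1$.

Suppose that $\lambda\le\min(1,\lambda^*(p))$, and take $\rho=\min(p,-1)$. Then $\rho\lambda\ge-1$, so (5) gives

$$
\frac{\Phi_p(v)}{\Phi_p(w)}\ge\mu_{\lambda-1}^{1-\lambda}=\frac1N\ge1.\tag{6}
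$$

Suppose instead that $K=I$, $0\le p<1$ and $\lambda\le1/(1-p)$, and take $\rho=p$. Then $p\lambda\ge\lambda-1$, so $\mu_{p\lambda}\ge\mu_{\lambda-1}$, and (5) gives

$$
\frac{\Phi_p(v)}{\Phi_p(w)}\ge\mu_{\lambda-1}\ge1.\tag{7}
$$

This proves sufficiency in (a) and (b).

For necessity, take $s=m$, $K=I$ and $A_i=e_i^T$, so that $M(w)=\operatorname{Diag}(w)$. For $t>0$, let $w(t)$ be the design proportional to $(t,1,\dots,1)$. Since $g_i\propto w_i^{p-1}$, we have

$$
T_\lambda(w(t))=w(t^{-\kappa}),\qquad\kappa=\lambda(1-p)-1.\tag{8}
$$

A direct computation gives

$$
m\,\Phi_p(w(t))=\Big(1+\frac{t^p-1}{m}\Big)^{1/p}\Big(1+\frac{t-1}{m}\Big)^{-1},
$$

where the first factor is $t^{1/m}$ if $p=0$. For fixed $t$, it follows that

$$
\lim_{m\to\infty}m\log\big(m\,\Phi_p(w(t))\big)=-\varphi(t),\qquad\varphi(t)=t-1-\frac{t^p-1}{p},
$$

with $\varphi(t)=t-1-\log t$ if $p=0$. It is thus enough to find $t$ such that $\varphi(t^{-\kappa})>\varphi(t)$, and then to take $m$ large. Let $\lambda>\lambda^*(p)$.

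- If $p\le-1$, then $\kappa|p|>1$. As $t\to\infty$, we have $\varphi(t)\sim t$ and $\varphi(t^{-\kappa})\sim t^{\kappa|p|}/|p|$.
- If $-1<p<0$, then $\kappa>|p|$. As $t\to0$, we have $\varphi(t)\sim t^{-|p|}/|p|$ and $\varphi(t^{-\kappa})\sim t^{-\kappa}$.
- If $0\le p<1$, then $\kappa>0$. As $t\to0$, we have $\varphi(t)=O(\log(1/t))$ and $\varphi(t^{-\kappa})\sim t^{-\kappa}$.

In each case a suitable $t$ exists, which proves (a).

For (b), it remains to exclude $\lambda>1$. We keep the same experiments and take $K=(1,\dots,1)^T$. Then $\Phi_p(w)=(\sum_i1/w_i)^{-1}$ for every $p$. Up to a constant factor, this is the criterion $\Phi_{-1}$ of the previous example, for which no $\lambda>1$ is monotone. ∎

Since $1/(1-p)\le\lambda^*(p)$, part (a) proves the conjecture for every $p<1$. Part (b) shows that it also holds for all subsystems when $p\le0$.

## 4. Two extensions of the main result

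### 4.1. General criteria and updating rules

For orthogonally invariant criteria, Yu's hypothesis of concavity in $\Sigma$ can be weakened to concavity in a power of $\Sigma$.

Fix $q\ge1$, and let $\sigma_1(w)\le\dots\le\sigma_r(w)$ be the eigenvalues of $\Sigma(w)$. We consider losses

$$
L(w)=\Psi\big(\sigma_1(w)^q,\dots,\sigma_r(w)^q\big),\tag{9}
$$

where $\Psi$ is symmetric, concave and continuously differentiable, with positive partial derivatives. We call *$q$-concave* any finite sum of such losses. Each term may refer to its own instance on the same $s$ experiments.

For example, $-\log\Phi_p$ is $q$-concave when $p\ge-q$. So is its average over a finite prior on the model. For $r=1$, this average is the model robust criterion of Läuter [12].

**Theorem 4.1 (Monotone updating rules).** *Let $L$ be $q$-concave, let $w>0$ be a design, and set $d_i=-\partial L/\partial w_i$. Let $f$ be nonnegative and nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$. Assume that $t/f(t)^q$ is nondecreasing on $(0,\infty)$. Then the design $v$ with $v_i\propto w_if(d_i)$ is feasible for every term of $L$, and $L(v)\le L(w)$.*

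*Proof.* We first show that every design $v$ which is positive wherever $d_i>0$ satisfies

$$
L(v)-L(w)\le\frac1q\sum_{i:d_i>0}w_id_i\big((w_i/v_i)^q-1\big).\tag{10}
$$

Each term of $L$ contributes nonnegatively to $d_i$, and (10) is additive in $L$. We may therefore assume that $L$ has the form (9).

Let $u_1,\dots,u_r$ be orthonormal eigenvectors of $\Sigma$ for the eigenvalues $\sigma_t=\sigma_t(w)$. Let $\gamma_t$ be the $t$th partial derivative of $\Psi$ at $(\sigma_1^q,\dots,\sigma_r^q)$. Symmetry and concavity give $\gamma_1\ge\dots\ge\gamma_r>\gamma_{r+1}:=0$.

Set $c_{it}=\sigma_t^{q-1}u_t^TQ_iu_t$, so that $\sum_ic_{it}=\sigma_t^q$. The formula for the gradient of a spectral function [13] gives

$$
w_id_i=q\sum_t\gamma_tc_{it}.
$$

In particular, $d_i=0$ if and only if $Q_i=0$. Set $x_i=w_i/v_i$ if $d_i>0$, and $x_i=0$ otherwise.

Let $U_j=[u_1,\dots,u_j]$. We apply successively the interlacing theorem, Theorem 2.1, and Lemma 3.1 with $P_i=U_j^TQ_iU_j$:

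$$
\sum_{t\le j}\sigma_t(v)^q\le\operatorname{tr}\big(U_j^T\Sigma(v)U_j\big)^q\le\sum_ix_i^q\sum_{t\le j}c_{it}.
$$

Multiplying by $\gamma_j-\gamma_{j+1}\ge0$ and summing over $j$, we obtain

$$
\sum_t\gamma_t\big(\sigma_t(v)^q-\sigma_t^q\big)\le\frac1q\sum_iw_id_i(x_i^q-1).
$$

By concavity of $\Psi$, the left-hand side is at least $L(v)-L(w)$. This proves (10).

Now take $v_i\propto w_if(d_i)$. Set $h(t)=t/f(t)^q$ for $t>0$, and $h(0)=0$. The functions $f^q$ and $h$ are both nondecreasing. By Jensen's inequality and Chebyshev's sum inequality,

$$
\sum_{i:d_i>0}w_id_i\Big(\frac{w_i}{v_i}\Big)^q=\Big(\sum_iw_if(d_i)\Big)^q\sum_iw_ih(d_i)\le\sum_iw_if(d_i)^q\sum_iw_ih(d_i)\le\sum_iw_id_i .
$$

Hence the right-hand side of (10) is nonpositive. ∎

**Remark 4.2.** The theorem applies to $f(t)=(t+\beta)^\lambda$ for all $\beta\ge0$ and $\lambda\le1/q$, and $\beta$ may change at each step. For the $A$- and $c$-criteria, it covers every rule $f(t)=t+\beta$ with $\beta\ge0$. Shifted rules were studied by Dette, Pepelyshev and Zhigljavsky [8].

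### 4.2. The rounding of optimal designs

To carry out an optimal design $z$ with $n$ trials, one replaces it by a design $v$ whose weights are multiples of $1/n$. Pukelsheim and Rieder [18] based their rounding method on the efficiency bound $\min_iv_i/z_i$, which is valid for all criteria at once. For a given $p\le-1$, the best bound that depends only on the weights is the following.

**Theorem 4.3 (Efficiency of a rounded design).** *Let $p=-q\le-1$, let $z$ be $\Phi_p$-optimal, and let $v$ be a design with the same support. Then*

$$
\frac{\Phi_p(v)}{\Phi_p(z)}\ge\Big(\sum_{i:z_i>0}z_i^{q+1}v_i^{-q}\Big)^{-1/q}.
$$

*For every $z>0$, there is an instance for which $z$ is optimal and equality holds for all $v>0$.*

*Proof.* After deleting the unused experiments, we may assume $z>0$. Optimality gives $g_i(z)=1$ for all $i$, so that $\pi=z$ in (3). The bound is then (4).

For the equality case, take $m=s$, $K=I$ and $M_i=z_i^{(1-p)/p}e_ie_i^T$. Then $\operatorname{tr}M(v)^p=\sum_iz_i^{q+1}v_i^{-q}$. By Jensen's inequality this is at least $1$, and it equals $1$ at $v=z$. ∎

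The bound of [18] is the limit of this one as $q\to\infty$.

## 5. Convergence for the full parameter

In this section $K=I$, and $\Phi_p$ is extended to singular information matrices by continuity. We write $w^{k+1}=T_\lambda(w^k)$, with $w^0>0$, and we denote the optimal value by $\Phi_p^*$.

**Theorem 5.1 (Negative orders).** *Let $p<0$, and assume $\lambda\le\lambda^*(p)$ and $\lambda<1$. Then $M(w^k)$ converges to the optimal information matrix.*

For $p<-1$, this covers the whole range of monotonicity. For $-1<p<0$, convergence is also known at $\lambda=1$ [15, 24]. For $p=-1$ and $\lambda=1$, Equation (8) exhibits a cycle of length two.

**Theorem 5.2 (Rates independent of the observation matrices).**

*(a) Let $0\le p<1$ and $\lambda\le1/(1-p)$. Then $w^k$ converges to an optimal design. If $w^0$ is uniform, then for all $k\ge1$,*

$$
\log\frac{\Phi_p^*}{\Phi_p(w^k)}\le\frac{\log s}{\lambda k}.
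$$

*(b) Let $p<0$, $\lambda>0$ and $k\ge1$. There is an instance with $m=2$, $s=3$ and $l=1$ for which the uniform starting design gives $\Phi_p(w^k)<0.85\,\Phi_p^*$.*

Bounds of order $(\log s)/k$ were obtained for the average of the iterates by Cohen, Cousins, Lee and Yang [7] when $p=0$, and by Zhao [25] for a class of criteria and $\lambda\le1$. Part (a) concerns the iterates themselves and allows $\lambda>1$. At $\lambda=1/(1-p)$, it gains a factor $1-p$ over $\lambda=1$.

**Remark 5.3.** By (8), convergence on all instances requires $\lambda<2/(1-p)$. We do not determine what happens between $\lambda^*(p)$ and this value, where the algorithm is no longer monotone.

## Appendix. Proofs of Theorems 5.1 and 5.2

The first proof follows the usual scheme for strictly monotone algorithms (compare [24, Theorem 2]). The new ingredient is inequality (6).

*Proof of Theorem 5.1.* The value $\Phi_p(w)$ is at most $m^{1/|p|}$ times the smallest eigenvalue of $M(w)$. By monotonicity, the iterates therefore stay in a compact set of designs on which $M(w)\succ0$. On this set, $g$ is positive and continuous, and $T_\lambda$ is continuous.

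Since $\Phi_p$ is bounded, (6) implies that $N_k=\sum_iw_i^kg_i(w^k)^\lambda$ tends to $1$. Every limit point $z$ thus satisfies

$$
\sum_iz_ig_i(z)^\lambda=1=\sum_iz_ig_i(z).
$$

As $\lambda<1$, strict concavity of $t^\lambda$ forces $g_i(z)=1$ on the support of $z$. Hence $T_\lambda(z)=z$ for every limit point, and so $w^{k+1}-w^k\to0$.

By the equivalence theorem, $z$ is optimal among the designs carried by its support. Since $\operatorname{tr}M^p$ is strictly convex, this support determines $M(z)$. The bounded sequence $M(w^k)$ therefore has finitely many limit points. Its increments tend to zero, so it converges.

It follows that $g_i(w^k)$ has a limit $g_i^*$, and that $w_i^{k+1}/w_i^k\to(g_i^*)^\lambda$. The weights are positive and bounded, so $g_i^*\le1$ for all $i$. The equivalence theorem shows that every limit point is optimal. ∎

For the rate, we need a logarithmic strengthening of the gradient inequality.

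**Lemma A.1.** *Let $K=I$ and $0\le p<1$. If $z$ is optimal and $w>0$ is a design, then*

$$
\sum_iz_i\log g_i(w)\ge\log\frac{\Phi_p(z)}{\Phi_p(w)}.
$$

*Proof.* Set $M_*=M(z)$, $M=M(w)$, $\tau_*=\operatorname{tr}M_*^p$ and $\tau=\operatorname{tr}M^p$.

We first check that $M_*\succ0$. This is clear for $p=0$. If $p>0$ and $M_*$ were singular, we could mix $z$ with a proportion $\varepsilon$ of the uniform design. The new value of $\operatorname{tr}M^p$ would be at least $(1-\varepsilon)^p\tau_*+(\delta\varepsilon)^p$ for some constant $\delta>0$. This exceeds $\tau_*$ for small $\varepsilon$, a contradiction.

Now define

$$
X=M_*^{1-p},\qquad B=M^{1-p},\qquad Y=X^{-1/2}BX^{-1/2},\qquad S_i=X^{-1/2}M_iX^{-1/2}/\tau_* .
$$

On the support of $z$ we have $\operatorname{tr}S_i=g_i(z)=1$. Moreover,

$$
R:=\sum_iz_iS_i=M_*^p/\tau_*,\qquad g_i(w)=\frac{\tau_*}{\tau}\operatorname{tr}(S_iY^{-1}).
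$$

If $S\succeq0$ has trace one and $Z\succ0$, then $\log\operatorname{tr}(SZ)\ge\operatorname{tr}(S\log Z)$, by Jensen's inequality in an eigenbasis of $Z$. Hence

$$
\sum_iz_i\log g_i(w)\ge\log\frac{\tau_*}{\tau}-\operatorname{tr}(R\log Y).\tag{11}
$$

For $p=0$, the right-hand side equals $\frac1m\log(\det M_*/\det M)$, as required.

For $p>0$, set $\eta=p/(1-p)$, so that $X^\eta=M_*^p$ and $B^\eta=M^p$. If $\eta\le1$, Jensen's inequality and Theorem 2.2 give

$$
\eta\operatorname{tr}(R\log Y)\le\log\frac{\operatorname{tr}(X^\eta Y^\eta)}{\tau_*}\le\log\frac{\operatorname{tr}B^\eta}{\tau_*}=\log\frac{\tau}{\tau_*}.
$$

If $\eta>1$, Jensen's inequality and Hölder's inequality for traces [5] give

$$
\operatorname{tr}(R\log Y)\le\log\frac{\operatorname{tr}(X^{\eta-1}B)}{\tau_*}\le\log\frac{\tau_*^{1-1/\eta}\,\tau^{1/\eta}}{\tau_*}=\frac1\eta\log\frac{\tau}{\tau_*}.
$$

In both cases, the right-hand side of (11) is at least $(1+1/\eta)\log(\tau_*/\tau)=p^{-1}\log(\tau_*/\tau)$. This is the claimed bound. ∎

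*Proof of Theorem 5.2(a).* We use the telescoping argument of Arimoto [3]. For an optimal design $z$, set

$$
D_k=\sum_{i:z_i>0}z_i\log\frac{z_i}{w_i^k}\ge0,\qquad\Delta_k=\log\frac{\Phi_p^*}{\Phi_p(w^k)}\ge0 .
$$

At step $k$, inequality (7) gives $0\le\log\mu_{\lambda-1}\le\Delta_k-\Delta_{k+1}$. Therefore

$$
\log N_k=(\lambda-1)\log\mu_{\lambda-1}\le\lambda(\Delta_k-\Delta_{k+1}).
$$

Together with Lemma A.1, this yields

$$
D_k-D_{k+1}=\lambda\sum_iz_i\log g_i(w^k)-\log N_k\ge\lambda\Delta_{k+1}.
$$

We sum these inequalities. Since $\Delta_k$ is nonincreasing, we obtain $\lambda k\Delta_k\le D_0$. If $w^0$ is uniform, then $D_0\le\log s$.

In particular, every limit point of $(w^k)$ is optimal, and we may choose $z$ to be one of them. Then $D_k$ is nonincreasing and tends to zero along a subsequence. Hence $D_k\to0$, and $w^k\to z$. ∎

*Proof of Theorem 5.2(b).* We perturb a $c$-optimal design problem in which the first step removes a useful experiment. Such accidents are known for reweighted least squares [21], and go back to the analysis of Weiszfeld's method [6]. Set $q=-p>0$ and

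$$
b_1=(0,10)^T,\qquad b_2=(1,1)^T,\qquad b_3=(-\tfrac12,2)^T .
$$

Let $E=\operatorname{Diag}(1,\varepsilon)$ and $A_i=b_i^TE^{-1}$. With $B=\sum_iw_ib_ib_i^T$ and $S=B^{-1/2}E^2B^{-1/2}$, we have

$$
\Phi_p(w)=\big(\tfrac12\operatorname{tr}S^q\big)^{-1/q},\qquad g_i(w)=\frac{b_i^TB^{-1/2}S^qB^{-1/2}b_i}{\operatorname{tr}S^q}.
$$

Since $q>0$, these expressions are jointly continuous in $(w,\varepsilon)$ wherever $B\succ0$, including at $\varepsilon=0$. At $\varepsilon=0$ they become

$$
\Phi_p(w)=\frac{2^{1/q}}{V(w)},\qquad g_i(w)=\frac{(b_i^TB^{-1}e_1)^2}{V(w)},\qquad\text{where }V(w)=e_1^TB^{-1}e_1 .
$$

We follow the iteration at $\varepsilon=0$. For the uniform design, $B$ is diagonal, so $g_1=0$ and $g_2,g_3>0$. The first iterate thus has support $\{2,3\}$.

On this support, $e_1=\frac45b_2-\frac25b_3$ is the only representation of $e_1$. Hence $w_ib_i^TB^{-1}e_1$ equals $\frac45$ for $i=2$ and $-\frac25$ for $i=3$. It follows that all later iterates have the same support, that $B$ remains nonsingular, and that

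$$
V(w^k)=\frac{(4/5)^2}{w_2^k}+\frac{(2/5)^2}{w_3^k}\ge\Big(\frac65\Big)^2 .
$$

On the other hand, $e_1=b_2-\frac1{10}b_1$, and the design $(\frac1{11},\frac{10}{11},0)$ has $B\succ0$ and $V=(11/10)^2$.

For fixed $k$, the iterate $w^k$ depends continuously on $\varepsilon$ at $\varepsilon=0$. Therefore

$$
\limsup_{\varepsilon\downarrow0}\frac{\Phi_p(w^k)}{\Phi_p^*}\le\Big(\frac{11}{12}\Big)^2<0.85 ,
$$

and any sufficiently small $\varepsilon>0$ gives the required instance. ∎
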